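\documentclass[12pt]{amsart}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Stable CMC hypersurfaces in $\Sp^n\times\R$ and $\Hy^n\times\R$]{The classification of closed stable constant mean curvature hypersurfaces in $\Sp^n\times\R$ and $\Hy^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed stable constant mean curvature (CMC) surface immersed in $\Hy^2\times\R$ is a rotational sphere. This was conjectured by Souam, who proved it for mean curvature $H\geq 1/\sqrt2$. Our proof needs only that the Morse index is one. We also solve the problem in every higher dimension. The closed stable immersed CMC hypersurfaces of $\Hy^n\times\R$ are exactly the rotational spheres. Those of $\Sp^n\times\R$ are exactly the finite unions of horizontal slices and the rotational spheres with $H\geq H_0(n)$. Here $H_0(n)$ is the only critical point of the area of these spheres; its uniqueness was conjectured by de Lima, Elbert and Nelli. For $n\geq3$ the classification rests on a general fact: a closed stable CMC hypersurface in the product of a simply connected $n$-dimensional space form with any oriented Riemannian manifold is invariant under the rotations about some point of the space form.
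\end{abstract}

\maketitle

\section{INTRODUCTION AND PRELIMINARIES}

A closed hypersurface has constant mean curvature (CMC) when its area is stationary for all deformations that keep the enclosed volume fixed. It is called {\it stable} when the second derivative of the area along each of them is nonnegative. In this paper we determine all the closed stable CMC hypersurfaces immersed in $\Sp^n\times\R$ and in $\Hy^n\times\R$, for every $n\geq2$.

Throughout, $\Sigma$ is a closed (compact, without boundary) immersed CMC hypersurface with a global unit normal $N$. Its shape operator is $A=-\overline\nabla N$, and its mean curvature $H$ is the average of the principal curvatures. We choose $N$ so that $H\geq0$. The Jacobi operator and the index form are
$$L=\Delta+|A|^2+\operatorname{Ric}(N),\qquad Q(u,v)=-\int_\Sigma u\,Lv .$$
By \cite{BCE}, stability is the condition
\begin{equation}\label{stability}
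Q(u,u)\geq0\quad\text{whenever}\quad \int_\Sigma u=0 .
\end{equation}
By density, $Q$ and (\ref{stability}) extend to the Sobolev space $W^{1,2}(\Sigma)$. The {\it index} of $\Sigma$ is the largest dimension of a space of functions on which $Q$ is negative definite, with no condition on the integral. A stable hypersurface has index at most one. We will often use that the normal component $u$ of a Killing field is a Jacobi function, that is, $Lu=0$.

In simply connected space forms, the closed stable CMC hypersurfaces are the geodesic spheres, by the theorems of Barbosa and do Carmo \cite{BC} and of Barbosa, do Carmo and Eschenburg \cite{BCE}. In the product spaces the natural candidates are the rotational CMC spheres, found by Hsiang and Hsiang \cite{HH} in $\Hy^n\times\R$ and by Pedrosa \cite{Pe} in $\Sp^n\times\R$. Souam \cite{So} proved that the closed stable CMC surfaces of $\Sp^2\times\R$ are the finite unions of horizontal slices and the rotational spheres with $H\geq H_0\approx0.18$. In $\Hy^2\times\R$, where closed CMC surfaces have $H>1/2$, Nelli and Rosenberg \cite{NR} bounded the genus of a stable one by three when $H>1/\sqrt2$. Souam showed that it is a rotational sphere when $H\geq1/\sqrt2$, bounded its genus when $H\geq1/\sqrt3$, and conjectured that it is always a rotational sphere. We know of no later improvement of these ranges.

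For $n\geq3$, de Lima, Elbert and Nelli \cite{LEN} studied the stability of the rotational spheres themselves. They showed that in $\Hy^n\times\R$ all of them are stable, while in $\Sp^n\times\R$ both stable and unstable ones occur. Other homogeneous $3$-manifolds were considered by Torralbo and Urbano \cite{TU}. Recently Espinar and Mira \cite{EM} proved that the closed stable CMC surfaces of the Heisenberg space are rotational spheres. Their proof is based on the Heisenberg dilations, and our test functions are different.

In Section 2 we show that the area of the rotational CMC spheres of $\Sp^n\times\R$, as a function of $H$, has a single critical point $H_0(n)$, as conjectured in \cite{LEN}. Consequently these spheres are stable exactly when $H\geq H_0(n)$ (Theorem \ref{threshold}).

In Section 3 the ambient space is $\M^n\times B$, where $\M^n$ is a simply connected space form of dimension $n\geq3$ and $B$ is any oriented Riemannian manifold. We prove that a closed stable CMC hypersurface is invariant under the rotations about a point of $\M^n$ (Theorem \ref{symmetry}). No embeddedness is assumed.

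In Section 4 we deduce the classification in $\Sp^n\times\R$ (Theorem \ref{snr}).

In Section 5 we prove our main result: a closed CMC hypersurface immersed in $\Hy^n\times\R$ is stable if and only if it is a rotational sphere (Theorem \ref{hnr}). The case $n=2$ is Souam's conjecture. The method of Section 3 fails in that dimension. We use instead a map from the surface to the Lorentz space $\R^{4,1}$ whose image under $L$ is everywhere a nonnegative combination of two future null vectors. This shows that every closed CMC surface of $\Hy^2\times\R$ other than a rotational sphere has index at least two.

\section{STABILITY OF ROTATIONAL CMC SPHERES IN $\Sp^n\times\R$}

We put $\sn r=\sinh r$, $r$ or $\sin r$ according as $\M^n$ is $\Hy^n$, $\R^n$ or $\Sp^n$. Let $r$ be the distance to a point $p\in\M^n$ and let $t$ be the coordinate of $\R$. A hypersurface of $\M^n\times\R$ invariant under the rotations about $p$ is generated by a curve $(r,t)$. We parametrize it by arclength and write
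$$r'=\cos\alpha,\qquad t'=\sin\alpha,\qquad N=-\sin\alpha\,\partial_r+\cos\alpha\,\partial_t .$$
The mean curvature equation and its first integral are
\begin{equation}\label{ode}
\alpha'+(n-1)\frac{\sn' r}{\sn r}\sin\alpha=nH,\qquad
\sn^{n-1}r\,\sin\alpha-nH\,I(r)=\text{const},
\end{equation}
where $I(r)=\int_0^r\sn^{n-1}$. The {\it rotational sphere} $\Sigma_H$ is generated by the solution that starts from the axis $r=0$. Along it,
\begin{equation}\label{sphere}
\sin\alpha=nH\varphi(r),\qquad \varphi(r)=I(r)/\sn^{n-1}r .
\end{equation}
It is a smooth embedded sphere for $H>(n-1)/n$ in $\Hy^n\times\R$, and for $H>0$ in $\Sp^n\times\R$ \cite{HH,Pe}. For $0<H\leq(n-1)/n$ the solution in $\Hy^n\times\R$ is an entire graph. We denote the area of $\Sigma_H$ by $\mathcal A(H)$.

We need the following result, obtained from Koiso's stability criterion \cite{Ko} by Souam for $n=2$ and by de Lima, Elbert and Nelli in general. See \cite[Theorem 2.2]{So} and \cite[Theorem 3]{LEN}, together with their proofs.

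\begin{theorem}[\cite{So,LEN}]\label{known}
In $\Hy^n\times\R$ every $\Sigma_H$ is stable. In $\Sp^n\times\R$, the sphere $\Sigma_H$ is stable if and only if $\mathcal A'(H)\leq0$, and some $\Sigma_H$ are unstable.
\end{theorem}

For $n=2$ the function $\mathcal A$ is elementary, and Souam determined the sign of $\mathcal A'$ from its expression. The next theorem does this in all dimensions.

\begin{theorem}\label{threshold}
For every $n\geq2$ there is a number $H_0(n)>0$ such that, in $\Sp^n\times\R$, we have $\mathcal A'>0$ on $(0,H_0(n))$ and $\mathcal A'<0$ on $(H_0(n),\infty)$. Thus $\Sigma_H$ is stable if and only if $H\geq H_0(n)$.
\end{theorem}

\begin{proof}
By \cite{So} we may assume $n\geq3$. We will write the derivative of the area as the convolution of a log-concave kernel with a function that changes sign once. The classical variation diminishing property of such kernels then gives the result.

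{\it Step 1: the convolution formula.} We have
\begin{equation}\label{phi}
\varphi'=1-(n-1)\varphi\cot r,\qquad \varphi'(0)=1/n .
\end{equation}
Moreover $\varphi'>0$. This is clear for $r\geq\pi/2$, and for $r<\pi/2$ it follows from $I(r)\cos r<\frac1n\sin^nr$. So $x=\log\varphi(r)$ is a diffeomorphism from $(0,\pi)$ onto $\R$. A dot will denote $d/dx$. Put $g=\dot I=I/\varphi'$. Near $r=0$, $I$ is a smooth function of $\varphi$ vanishing to order $n$. Hence $g$ and its derivatives are $O(e^{nx})$ as $x\to-\infty$.

Set $\xi=-\log(nH)$, $s=e^{x-\xi}$ and $c=\sqrt{1-s^2}$. By (\ref{sphere}), $s=\sin\alpha$ and $c=|\cos\alpha|$. If $\omega$ is the area of the unit sphere $\Sp^{n-1}$, then
$$\mathcal A=2\omega\int_{-\infty}^{\xi}\frac gc\,dx=2\omega\int_0^\infty\frac{g(\xi-\sigma)}{\sqrt{1-e^{-2\sigma}}}\,d\sigma .$$
We differentiate the last integral. Then we integrate by parts twice, using $1/c=c+s^2/c$, $\dot c=-s^2/c$ and $\frac{d}{dx}(s^2c)=3s^2c-s^2/c$. This gives
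\begin{equation}\label{conv}
\frac1{2\omega}\frac{d\mathcal A}{d\xi}=\int_{-\infty}^\xi\frac{\dot g}c\,dx
=\int_{-\infty}^\xi(\dot g+g)\frac{s^2}c\,dx=\int_\R F(x)\,K(\xi-x)\,dx,
\end{equation}
where $F=\ddot g+4\dot g+3g$, and $K(\sigma)=e^{-2\sigma}\sqrt{1-e^{-2\sigma}}$ for $\sigma>0$, $K(\sigma)=0$ for $\sigma\leq0$.

{\it Step 2: $F$ is positive near $-\infty$, and $\dot F<0$ at every zero of $F$.} Put
$$\delta=\frac1{n-1},\qquad y=\frac1{\varphi'}-1>-1,\qquad v=\frac{\varphi\varphi''}{\varphi'^2}.$$
By (\ref{phi}), $y$ has the sign of $\cot r$. The derivative of (\ref{phi}) can be written as $v+y-\delta y^2=(n-1)e^{2x}(1+y)^2$. Differentiating the definition of $y$, and then this relation, we get
\begin{equation}\label{system}
\dot y=-v(1+y),\qquad \dot v=-2v^2+(3-y-2\delta y)v+2y-2\delta y^2 .
\end{equation}
Since $g=(1+y)I$, we have $\dot g=(1+y-v)g$. It follows that $F=gP$, where
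$$P=3v^2-2\big(5+(1-\delta)y\big)v+8+4y+(1+2\delta)y^2 .$$
As a polynomial in $v$, $P$ has discriminant $4D$, with
$$D=1-(2+10\delta)y-(2+8\delta-\delta^2)y^2 .$$
As $x\to-\infty$ we have $y\to n-1$, so there $D<0$ and $P>0$.

Expanding $\dot P$ by means of (\ref{system}) gives the polynomial identity
\begin{equation}\label{certificate}
\tfrac32\dot P+\big(6v+\delta+(4+5\delta)y\big)P=-(v-1)R_1-(1+y)R_2,
\end{equation}
where
\begin{align*}
R_1&=3+10\delta+(1+19\delta-2\delta^2)y+(2+11\delta-4\delta^2)y^2,\\
R_2&=3+2\delta-(4+27\delta+2\delta^2)y-(4+19\delta+4\delta^2)y^2 .
\end{align*}
For $0<\delta\leq1$ we have $(1+19\delta)^2<4(3+10\delta)(2+7\delta)$. So $R_1$ has negative discriminant and is always positive. It is therefore enough to show that $v>1$ and $R_2>0$ at each zero of $P$.

Suppose $y>0$ at such a zero. Then $D\geq0$, and
$$R_2=3D+2\delta+(2+3\delta-2\delta^2)y+(2+5\delta-7\delta^2)y^2>0 .$$
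The polynomial $v\mapsto P$ decreases on $(-\infty,1]$, and its value at $1$ is $(1+y)(1+y+2\delta y)>0$. Hence $v>1$.

Suppose now $-1<y\leq0$, that is, $r\geq\pi/2$. Then $y^2\leq-y$, so $R_2\geq3+2\delta$. At $r=\pi/2$, Wallis' formula $\int_0^{\pi/2}\sin^{n-1}\cdot\int_0^{\pi/2}\sin^n=\frac{\pi}{2n}$ gives
$$v=(n-1)I(\pi/2)^2>\frac{(n-1)\pi}{2n}>1 .$$
If $v=1$ and $y\leq0$, then (\ref{system}) gives $\dot v=(1+y)(1-2\delta y)>0$. So $v$ cannot come down to $1$, and $v>1$ for all $r\geq\pi/2$. This completes Step 2.

{\it Step 3: conclusion.} By Theorem \ref{known}, $d\mathcal A/d\xi$ is negative somewhere. By (\ref{conv}) so is $F$. Step 2 then gives a number $x_1$ such that $F>0$ on $(-\infty,x_1)$ and $F<0$ on $(x_1,\infty)$. In particular $d\mathcal A/d\xi>0$ for $\xi\leq x_1$.

The function $(\log K)'=-2+(e^{2\sigma}-1)^{-1}$ is strictly decreasing on $(0,\infty)$. Therefore the quotient $K(\xi-x)/K(\xi-x_1)$, as a function of $\xi>x_1$, is strictly decreasing if $x<x_1$ and nondecreasing if $x>x_1$. By (\ref{conv}), $K(\xi-x_1)^{-1}\,d\mathcal A/d\xi$ is strictly decreasing on $(x_1,\infty)$. So $d\mathcal A/d\xi$ has exactly one zero $\xi_0$, is positive before it and is negative after it. We take $H_0(n)=e^{-\xi_0}/n$. The last assertion follows from Theorem \ref{known}.
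\end{proof}

\begin{remark}
The volume $\mathcal V(H)$ enclosed by $\Sigma_H$ satisfies $\mathcal A'=nH\mathcal V'$, so it is strictly decreasing on $[H_0(n),\infty)$. Hence two rotational spheres of $\Sp^n\times\R$ that bound isoperimetric regions of the same volume are congruent. This was left open in \cite{LEN} for $n\geq3$.
\end{remark}

\section{STABLE CMC HYPERSURFACES IN PRODUCTS WITH A SPACE FORM}

In this section $n\geq3$, $\M^n$ is $\Hy^n$, $\R^n$ or $\Sp^n$, and $B$ is an oriented Riemannian manifold of any dimension. Functions and vector fields on $\M^n$ are also regarded as defined on $\M^n\times B$.

Given $p\in\M^n$, let $(r,\theta)$ be polar coordinates about $p$. Let $\theta_1,\dots,\theta_n$ be the components of the unit vector $\theta$ in an orthonormal basis $e_1,\dots,e_n$ of $T_p\M^n$. We consider the vector fields
$$E_a=\sn^2r\;\overline\nabla\theta_a,\qquad a=1,\dots,n .$$
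They are tangent to the geodesic spheres about $p$, and they are conformal on each of these spheres. In normal coordinates $x$ at $p$ we have $E_a=|x|e_a-x_ax/|x|$. The same holds at the antipode when $\M^n=\Sp^n$. So $E_a$ extends by zero to a locally Lipschitz field on $\M^n$, and
\begin{equation}\label{divE}
|E_a|\leq\sn r,\qquad \dv E_a=-(n-1)\theta_a .
\end{equation}

We will sum the second variation over these fields. Such averaging over conformal fields goes back to Lawson and Simons \cite{LS}, and the balancing of test functions to Hersch \cite{He}. We take $p$ to be a geometric median of the enclosed region. This choice comes from Kalaj's work \cite{Ka} on the isoperimetric problem in rank one symmetric spaces, where the deformations are radial. We first adapt it to immersed hypersurfaces.

\begin{proposition}\label{balance}
Let $\Sigma$ be a closed CMC hypersurface immersed in $\M^n\times B$. There is a point $p\in\M^n$ such that $\int_\Sigma\langle E_a,N\rangle=0$ for $a=1,\dots,n$.
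\end{proposition}

\begin{proof}
For a smooth vector field $W$ on $\M^n$ put
$$\mathcal F(W)=\int_\Sigma\langle W,N\rangle=\int_\Sigma(\iota_W\mathrm{vol}_{\M^n})\wedge\mathrm{vol}_B,$$
where $\Sigma$ is oriented by $N$. If $\dv W=0$, the $(n-1)$-form $\iota_W\mathrm{vol}_{\M^n}$ is closed, hence exact, and $\mathcal F(W)=0$ by Stokes' theorem. By de Rham's theorem, $\mathcal F$ is the gradient of a distribution $-\rho$. Since $\mathcal F$ is a measure, $\rho$ is a function of locally bounded variation, and in particular it is locally integrable. If $\M^n$ is noncompact, $\rho$ is constant outside a large ball, and we normalize this constant to be zero. Thus
\begin{equation}\label{flux}
\int_\Sigma\langle W,N\rangle=\int_{\M^n}\rho\,\dv W
\end{equation}
for all smooth $W$. By mollification, (\ref{flux}) holds for locally Lipschitz $W$.

Consider $G(p)=\int_{\M^n}\rho(x)\dist(p,x)\,dx$. By dominated convergence, (\ref{divE}) and (\ref{flux}), $G$ is differentiable and
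$$dG_p(e_a)=-\int_{\M^n}\rho\,\theta_a=\frac1{n-1}\int_\Sigma\langle E_a,N\rangle .$$
So we need a critical point of $G$. There is one if $\M^n=\Sp^n$. Otherwise fix $o\in\M^n$. Then $G(p)=(\int\rho)\dist(p,o)+O(1)$, and $G$ has an extremum provided $\int\rho\neq0$.

To check this condition, let $W$ be the position field of $\R^n$, or the gradient of a convex Busemann function of $\Hy^n$. Then $\dv W$ is the constant $n$ or $n-1$, and $\langle\overline\nabla_NW,N\rangle\leq1$. Hence $\dv_\Sigma W\geq n-2>0$. The first variation formula gives
$$0<\int_\Sigma\dv_\Sigma W=-\operatorname{tr}A\int_\Sigma\langle W,N\rangle,$$
and (\ref{flux}) shows that $\int\rho\neq0$.
\end{proof}

\begin{theorem}\label{symmetry}
Let $n\geq3$, and let $\Sigma$ be a closed stable CMC hypersurface immersed in $\M^n\times B$. Then there is a point $p\in\M^n$ such that the infinitesimal rotations about $p$ are everywhere tangent to $\Sigma$. In particular, the image of $\Sigma$ is invariant under the group $SO(n)$ of rotations about $p$.
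\end{theorem}

\begin{proof}
Take $p$ as in Proposition \ref{balance} and put $u_a=\langle E_a,N\rangle$. These functions are Lipschitz and have zero integral. Let $\Sigma_0\subset\Sigma$ be the closed set where $\sn r=0$. It has measure zero, because the projection $\Sigma\to\M^n$ has rank at least $n-1$ everywhere.

We first compute on $\Sigma\setminus\Sigma_0$. There $\sum\theta_a^2=1$ and $\sum\theta_au_a=0$, so
$$\sum\theta_a\nabla\theta_a=0,\quad \sum\theta_a\Delta\theta_a=-|\nabla\theta|^2,\quad \sum\theta_a\nabla u_a=-\sum u_a\nabla\theta_a,$$
where $|\nabla\theta|^2=\sum|\nabla\theta_a|^2$. The fields $\theta_aE_b-\theta_bE_a$ are the infinitesimal rotations about $p$. As they are Killing fields, $L(\theta_au_b)=L(\theta_bu_a)$. Multiply this equation by $\theta_au_b$ and sum over $a$ and $b$. With $|u|^2=\sum u_a^2$, the result is
\begin{equation}\label{wronskian}
\sum u_aLu_a-|u|^2|\nabla\theta|^2=-2\Big|\sum u_a\nabla\theta_a\Big|^2 .
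\end{equation}
The tensor $\Pi=\sn^2r\sum\overline\nabla\theta_a\otimes\overline\nabla\theta_a$ is the orthogonal projection onto the tangent spaces of the $SO(n)$-orbits. Put $\mu=|\Pi N|^2$. Then
$$|u|^2=\mu\sn^2r,\qquad|\nabla\theta|^2=\frac{n-1-\mu}{\sn^2r},\qquad\sum u_a\nabla\theta_a=\Pi N-\mu N .$$
The last vector has squared length $\mu-\mu^2$. So (\ref{wronskian}) becomes
\begin{equation}\label{pointwise}
\sum u_aLu_a=\mu\,(n-3+\mu).
\end{equation}

For small $\epsilon>0$ choose a smooth function $0\leq\chi_\epsilon\leq1$ on $\Sigma$ that vanishes where $\sn r\leq\epsilon$, equals $1$ where $\sn r\geq2\epsilon$, and satisfies $|\nabla\chi_\epsilon|\leq C/\epsilon$. By (\ref{divE}), $|u||\nabla\chi_\epsilon|$ is uniformly bounded, and it tends to zero almost everywhere. Hence $\chi_\epsilon u_a\to u_a$ in $W^{1,2}(\Sigma)$. Integration by parts gives
$$Q(\chi_\epsilon u_a,\chi_\epsilon u_a)=\int_\Sigma\big(u_a^2|\nabla\chi_\epsilon|^2-\chi_\epsilon^2\,u_aLu_a\big).$$
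Summing over $a$ and letting $\epsilon\to0$, we obtain
$$\sum_aQ(u_a,u_a)=-\int_\Sigma\mu\,(n-3+\mu).$$
The left-hand side is nonnegative by (\ref{stability}). Since $n\geq3$, we get $\mu=0$ on $\Sigma\setminus\Sigma_0$. So the infinitesimal rotations are tangent to $\Sigma$ there, and on $\Sigma_0$ they vanish.
\end{proof}

\begin{remark}
When $B$ is a point we recover the theorems of \cite{BC,BCE}. For $n=2$ the right-hand side of (\ref{pointwise}) is $\mu(\mu-1)\leq0$, and the argument gives no information.
\end{remark}

\section{STABLE CMC HYPERSURFACES IN $\Sp^n\times\R$}

We now take $B=\R$. The first two statements below hold for both $\M^n=\Sp^n$ and $\M^n=\Hy^n$. We denote by $h$ the restriction of $t$ to $\Sigma$ and put $\nu=\langle N,\partial_t\rangle$. Then $\Delta h=nH\nu$ and $L\nu=0$.

\begin{lemma}\label{connected}
Let $\Sigma$ be a closed CMC hypersurface immersed in $\M^n\times\R$, $n\geq2$. If $H=0$, then $\M^n=\Sp^n$ and $\Sigma$ is a finite union of horizontal slices. If $H>0$ and the index is at most one, then $\Sigma$ is connected.
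\end{lemma}

\begin{proof}
If $H=0$, then $h$ is harmonic, so it is constant on each component. Each component therefore covers a slice, and the slices are simply connected. Suppose $H>0$. On each component $\nu$ has zero integral, and it equals $\pm1$ at a highest point. So the Jacobi function $\nu$ changes sign there, and each component has index at least one.
\end{proof}

\begin{proposition}\label{higher}
Let $n\geq3$. A closed stable CMC hypersurface immersed in $\M^n\times\R$ with $H>0$ is a rotational sphere.
\end{proposition}

\begin{proof}
By Lemma \ref{connected}, $\Sigma$ is connected. By Theorem \ref{symmetry}, the infinitesimal rotations about some point $p$ integrate to an action of $\operatorname{Spin}(n)$ on $\Sigma$, for which the immersion is equivariant. Each orbit outside $\Sigma_0=\{\sn r=0\}$ covers a round $(n-1)$-sphere, so it is mapped diffeomorphically onto it. Thus $\Sigma$ is generated by a solution of (\ref{ode}).

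Suppose that $\Sigma_0$ is empty. Then the generating curve is closed. Since $H>0$, $t$ is not constant along it, so $t'=\sin\alpha$ takes both signs. Consider the Killing field $\theta_1\partial_r+(\sn'r/\sn r)E_1$, which is the infinitesimal transvection with value $e_1$ at $p$. Its normal component is $-\theta_1\sin\alpha$. This Jacobi function has at least four nodal domains, one for each choice of signs of $\theta_1$ and $\sin\alpha$. By Courant's nodal domain theorem \cite{Ch} the index is greater than one, which contradicts stability.

So $\Sigma_0$ is not empty. Replacing $p$ by its antipode if necessary, we may assume that $\Sigma$ meets the axis $r=0$. At such a point the tangent hyperplane is invariant under $SO(n)$, hence horizontal, and $\Sigma$ is locally a radial graph. The constant in (\ref{ode}) is then zero, and the generating curve is the one given by (\ref{sphere}). As $\Sigma$ is closed, it covers the simply connected hypersurface $\Sigma_H$, and so coincides with it.
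\end{proof}

\begin{theorem}\label{snr}
A closed CMC hypersurface immersed in $\Sp^n\times\R$, $n\geq2$, is stable if and only if it is a finite union of horizontal slices or a rotational sphere with $H\geq H_0(n)$.
\end{theorem}

\begin{proof}
The case $n=2$ is due to Souam \cite[Theorems 2.2 and 4.1]{So}. Let $n\geq3$. By Lemma \ref{connected} and Proposition \ref{higher}, a stable hypersurface is a union of slices or a rotational sphere. On a union of slices $L=\Delta$, so it is stable. The stable spheres are given by Theorem \ref{threshold}.
\end{proof}

\section{STABLE CMC HYPERSURFACES IN $\Hy^n\times\R$}

By Alexandrov reflection, a connected closed embedded CMC hypersurface of $\Hy^n\times\R$ is a rotational sphere \cite{HH}. We show that stability can take the place of embeddedness, whatever the value of $H$.

\begin{theorem}\label{hnr}
A closed CMC hypersurface immersed in $\Hy^n\times\R$, $n\geq2$, is stable if and only if it is a rotational sphere. Moreover, a closed CMC surface immersed in $\Hy^2\times\R$ with index at most one is a rotational sphere.
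\end{theorem}

Only the case $n=2$ remains to be treated, and we first construct the test functions for it. Let $\R^{2,1}$ carry the product $\langle x,y\rangle=-x_0y_0+x_1y_1+x_2y_2$, and let $\Hy^2=\{\langle x,x\rangle=-1,\ x_0>0\}$. We write the immersion and its normal as
$$(X,h):\Sigma\to\Hy^2\times\R\subset\R^{2,1}\times\R,\qquad N=(\eta,\nu),$$
and we put $T=\nabla h$. Then $\langle\eta,X\rangle=0$ and $\langle\eta,\eta\rangle=|T|^2=1-\nu^2$. The Jacobi operator is $L=\Delta+q$, with $q=|A|^2-1+\nu^2$. We let it act componentwise on vector-valued maps. Since $\partial_t=T+\nu N$ is parallel and $H$ is constant, we have
\begin{equation}\label{basic}
dX(T)=-\nu\eta,\qquad\nabla\nu=-AT,\qquad\dv T=2H\nu,\qquad\dv A=-\nu T .
\end{equation}
The last formula is the trace of the Codazzi equation; see \cite{Da}. For tangent vectors $v$ and $v'$, the Gauss and Weingarten formulas give
\begin{align}
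\nabla^2X(v,v')&=\langle Av,v'\rangle\eta+\big(\langle v,v'\rangle-\langle T,v\rangle\langle T,v'\rangle\big)X,\label{hess}\\
d\eta(v)&=-dX(Av)-\nu\langle T,v\rangle X.\label{weingarten}
\end{align}
In particular
\begin{equation}\label{lapX}
\Delta X=2H\eta+(1+\nu^2)X .
\end{equation}
Since $|\eta_0|<X_0$, evaluating (\ref{lapX}) at a maximum of $X_0$ recovers the bound $H>1/2$ of \cite{NR}. So we can define
$$\varepsilon=\sqrt{4H^2-1},\qquad k=\frac{\varepsilon}{2H},\qquad w=\varepsilon^2+\nu^2=4H^2-|T|^2>0,$$
and
$$\zeta=e^{ikh},\qquad Y=2HX+\eta,\qquad Z=(\varepsilon+i\nu)\,\zeta .$$
We identify $\R^{4,1}$ with the orthogonal sum $\R^{2,1}\oplus\mathbb C$, where $\mathbb C$ has its Euclidean product. Our test functions are the components $V_0,\dots,V_4$ of
$$V=(Y,Z/k):\Sigma\to\R^{4,1}.$$
We have $\langle Y,Y\rangle=-w$ and $\langle Y,X\rangle=-2H$. So $Y$ is timelike and future pointing, and $V_0=Y_0>0$. Finally, put
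$$X^*=\frac{4H}{w}Y-X,\qquad \zeta^*=\frac{2\varepsilon}{w}Z-\zeta=\frac{\varepsilon+i\nu}{\varepsilon-i\nu}\,\zeta .$$
Then $|\zeta^*|=1$, $\langle X^*,X^*\rangle=-1$ and
\begin{equation}\label{distance}
-\langle X,X^*\rangle=\frac{8H^2}{w}-1\geq1 .
\end{equation}
Thus $(X,\zeta)$ and $(X^*,\zeta^*)$ both take values in $\Hy^2\times\Sp^1$, which lies in the future light cone of $\R^{4,1}$.

\begin{proposition}\label{cone}
Let $S$ be the traceless part of $2HA+T\otimes T$. Then
\begin{equation}\label{LV}
LV=\frac{w^2}{4H}\,(X^*,\zeta^*)+\frac{|S|^2}{2H}\,(X,\zeta),\qquad\text{and}\qquad\langle V,LV\rangle=0 .
\end{equation}
\end{proposition}

\begin{proof}
Take the divergence of (\ref{weingarten}). By (\ref{basic}) and (\ref{hess}), the divergence of $v\mapsto dX(Av)$ is $\nu^2\eta+|A|^2\eta+(2H-\langle AT,T\rangle)X$. That of $v\mapsto\nu\langle T,v\rangle X$ is $(2H\nu^2-\langle AT,T\rangle)X-\nu^2\eta$. Hence
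$$\Delta\eta=-|A|^2\eta+\big(2\langle AT,T\rangle-2H(1+\nu^2)\big)X .$$
Together with (\ref{lapX}), this gives $LY=w\eta+(2Hq+2\langle AT,T\rangle)X$. We write it as
\begin{equation}\label{LY}
LY=wY+fX,\qquad f=2H(q-w)+2\langle AT,T\rangle .
\end{equation}
Next, $L(\varepsilon+i\nu)=\varepsilon q$, $\nabla\zeta=ik\zeta T$ and $\Delta\zeta=(i\varepsilon\nu-k^2|T|^2)\zeta$. Therefore
$$\zeta^{-1}LZ=\varepsilon q+2k\langle AT,T\rangle+(\varepsilon+i\nu)\big(i\varepsilon\nu-k^2|T|^2\big).$$
The first two terms add up to $kf+\varepsilon w=kf+\varepsilon(\varepsilon+i\nu)(\varepsilon-i\nu)$. Since $\varepsilon^2-k^2|T|^2=k^2w$, we obtain
\begin{equation}\label{LZ}
L(Z/k)=kwZ+f\zeta .
\end{equation}
Now $q-w=|A|^2-4H^2$, so
$$|S|^2=4H^2|A|^2+4H\langle AT,T\rangle+|T|^4-\tfrac12\big(4H^2+|T|^2\big)^2=2Hf+\tfrac12w^2 .$$
Substituting $f=|S|^2/(2H)-w^2/(4H)$ in (\ref{LY}) and (\ref{LZ}) gives the first formula in (\ref{LV}).

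For the second, note that $\langle Y,X\rangle=\langle Y,X^*\rangle=-2H$, and that $\operatorname{Re}(Z\overline\zeta)=\operatorname{Re}(Z\overline{\zeta^*})=\varepsilon=2Hk$. So $V$ is orthogonal to both $(X,\zeta)$ and $(X^*,\zeta^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hnr}]
The rotational spheres are stable by Theorem \ref{known}. For $n\geq3$ the converse follows from Lemma \ref{connected} and Proposition \ref{higher}. So let $n=2$ and suppose that $\Sigma$ has index at most one. It is connected by Lemma \ref{connected}. Consider the vector
$$m=\int_\Sigma V_0\,LV\in\R^{4,1},\qquad m_j=-Q(V_0,V_j).$$
Since $V_0>0$, (\ref{LV}) shows that $m_0>0$, that is, $Q(V_0,V_0)<0$. The functions
$$u_j=V_j-\frac{m_j}{m_0}V_0,\qquad j=1,\dots,4,$$
satisfy $Q(u_j,V_0)=0$. The assumption on the index therefore gives
$$0\leq Q(u_j,u_j)=Q(V_j,V_j)+\frac{m_j^2}{m_0}.$$
On the other hand, integrating $\langle V,LV\rangle=0$ gives $\sum_{j=1}^4Q(V_j,V_j)=Q(V_0,V_0)=-m_0$. Summing over $j$, we find
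\begin{equation}\label{spacelike}
\langle m,m\rangle=m_0\sum_{j=1}^4Q(u_j,u_j)\geq0 .
\end{equation}

The Lorentz product of two points $(x,z)$ and $(x',z')$ of $\Hy^2\times\Sp^1$ is $-\cosh\dist(x,x')+\operatorname{Re}(z\overline{z'})$. It is nonpositive, and it vanishes only when the two points coincide. By (\ref{LV}), the integrand of
$$\langle m,m\rangle=\int_\Sigma\int_\Sigma V_0(a)V_0(b)\,\langle LV(a),LV(b)\rangle\,da\,db$$
is thus a sum of four continuous nonpositive terms. By (\ref{spacelike}) all of them vanish identically. The coefficient $w^2/(4H)$ is everywhere positive, so the map $(X^*,\zeta^*)$ is constant.

Let $p\in\Hy^2$ be the value of $X^*$, and let $r=\dist(p,X)$. By (\ref{distance}) and the constancy of $\zeta^*$, there is a constant $h_0$ such that
\begin{equation}\label{param}
\cosh r=\frac{8H^2}{\varepsilon^2+\nu^2}-1,\qquad h=h_0-\frac{4H}{\varepsilon}\arctan\frac\nu\varepsilon
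\end{equation}
on all of $\Sigma$. As $\nu$ runs over $[-1,1]$, (\ref{param}) describes the generating curve of $\Sigma_H$. Indeed, for $n=2$ equation (\ref{sphere}) reads $\sin\alpha=2H\tanh(r/2)$. With $\nu=\cos\alpha$, this is the first formula in (\ref{param}). It also gives $\alpha'=w/(4H)$, hence $dh/d\nu=-4H/w$, which is the second. So the immersion maps $\Sigma$ into a rotational sphere. It is then a covering of that sphere, and therefore a diffeomorphism onto it.
\end{proof}

\begin{remark}
Several ingredients of this proof have earlier counterparts. The tensor $S$ represents the holomorphic quadratic differential of Abresch and Rosenberg \cite{AR}, although we do not use its holomorphicity or their classification of CMC spheres. For $H=1/2$, the map $Y/\nu$ is the hyperbolic Gauss map of Fern\'andez and Mira \cite{FM}. The point $\big(X^*,\,h+\frac{4H}\varepsilon\arctan\frac\nu\varepsilon\big)$ is the centre of the copy of $\Sigma_H$ tangent to $\Sigma$, so it plays the role of Bonnet's parallel surface in $\R^3$. Functions of the form $h+g(\nu)$, like its last coordinate, were used for height estimates in \cite{AEG}. Finally, as $H\to\infty$, inequality (\ref{spacelike}) corresponds to testing stability in $\R^3$ with balanced coordinate functions, as in Reilly's eigenvalue estimate \cite{Re}.
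\end{remark}

\end{document}
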